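# Echo state networks with i.i.d. weights are universal for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an echo state network with independent Gaussian weights approximates every fading-memory functional by a linear readout, uniformly over inputs and over an infinite time horizon. With an arbitrarily small fixed state noise, this holds at every gain, including the chaotic phase, and from every initial state. Without noise, it holds for tanh networks started at rest throughout the ordered phase. The main step shows that dynamical mean-field theory is valid uniformly in time. We also prove that large Gaussian tanh networks have the echo state property at every gain below one, and we obtain an approximation rate of $N^{-1/2}\log N$ on a dense class of targets.

## 1. Introduction

We study the network

$$x_t=\phi(h_t),\qquad h_t=gWx_{t-1}+\sigma Uz_t+\beta b+\varepsilon\xi_t .\tag{1}$$

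The entries of $W\in\mathbb R^{N\times N}$ are $N(0,1/N)$. Those of $U\in\mathbb R^{N\times d}$, $b$ and $\xi_t$ are $N(0,1)$. All are independent. The weights $W,U,b$ are drawn once, and $g,\sigma>0$ and $\beta,\varepsilon\ge0$ are fixed.

Inputs lie in a compact set $Z\subset\mathbb R^d$. A *fading-memory functional* is a function on $\mathcal Z=Z^{\mathbb Z_-}$ that is continuous in the product topology. The basic claim of reservoir computing is that such functionals can be computed by training only a linear readout of $x_t$.

### Previous results

*Universality.* Grigoryeva and Ortega [1] and Gonon and Ortega [2] proved universality with weights that depend on the target. Gonon, Grigoryeva and Ortega [3] obtained $L^2$ bounds with random weights. Li and Yang [4] obtained uniform approximation with general activations. In both [3] and [4], the recurrent matrix is designed to implement a shift register, so (1) is not covered.

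*Mean-field theory.* The large-$N$ equations and their transition to chaos come from physics [5, 6]. So do the predictions that full asymmetry destroys spin-glass freezing [7] and that chaotic networks retain decodable signals [8]. Infinite-width reservoir kernels were introduced in [9]. The rigorous limits [10, 11, 12] fix the time horizon before letting $N\to\infty$ and take initial states independent of the weights. They do not describe a given network that runs indefinitely.

*The echo state property.* For $\varepsilon=0$, this property says that each left-infinite input determines a unique trajectory. Jaeger's sufficient condition $\|gW\|_{\rm op}<1$ for tanh [13] gives $g<1/2$. The usual practical rule, spectral radius below one, corresponds to $g<1$ and is false for general matrices [14]. Zhang, Miller and Wang [15] proved contraction with high probability for $g<1$, but only for a pair of states fixed independently of $W$.

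### New results

On $\mathbb R^N$ write $\langle x,y\rangle=N^{-1}\sum_i x(i)y(i)$ and $\|x\|^2=\langle x,x\rangle$. Let $\zeta$ be a standard Gaussian variable, and put $V(q)=\mathbb E\phi(\sqrt q\zeta)^2$. We consider two regimes.

**(N) Noisy, any gain.** Here $\varepsilon>0$. The activation $\phi:\mathbb R\to[-1,1]$ is Borel and not a.e. constant, $V(q)$ is nondecreasing, and $V(q)/q$ is nonincreasing. This includes tanh, the logistic function and the sign function.

**(O) Noiseless, ordered.** Here $\varepsilon=0$, $\phi=\tanh$ and $\bar\chi(q_*)<1$, where

$$\bar\chi(q)=g^2\mathbb E\phi'(\sqrt q\zeta)^2,\qquad q^\circ_0=0,\qquad q^\circ_{n+1}=g^2V(q^\circ_n)+\beta^2,\qquad q^\circ_n\uparrow q_* .$$

The boundary $\bar\chi(q_*)=1$ is the mean-field edge of chaos of the undriven network. Regime (O) contains every $g<1$, and any given $g$ if $\beta$ is large.

In (N), and in (O) with $g<1$, every initial state in $[-1,1]^N$ is *admissible*. It may be chosen after seeing the weights. In (O) with $g\ge1$, the admissible states are $0$ and all states reachable from $0$.

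An event holds *with overwhelming probability* (w.o.p.) if its probability over the weights is at least $1-e^{-cN}$ for some $c>0$ and all large $N$. We write $\mathbb P_\xi$ for probability over the noise alone. Constants never depend on $N$.

**Theorem A (universality).** *Assume (N) or (O), and $\beta>0$. For every $\Phi\in C(\mathcal Z)$ and $\delta>0$ there are $t_0,R,c>0$ such that w.o.p. there is a readout $w$, with $\|w\|\le R$, satisfying*

$$\mathbb P_\xi\big(|\langle w,x_t\rangle-\Phi(z_{\le t})|>\delta\big)\le e^{-cN}$$

*for every input sequence, every admissible $x_0$ and every $t\ge t_0$. In (O), the error is therefore at most $\delta$ at all these times.*

The next theorem uses the mean-field variance $q(z)$ and kernel $K(z,z')$ defined in Section 2.

**Theorem B (mean-field theory for all time).** *Assume (N) or (O). Let $\delta>0$ and let $\psi$ be Lipschitz on $[-1,1]$. There are $t_0,c>0$ such that w.o.p. there is a map $M:\mathcal Z\to[-1,1]^N$ with*

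$$\sup_{z,z'}|\langle M(z),M(z')\rangle-K(z,z')|\le\delta$$

*and the following property. For every input sequence, admissible $x_0$, $t\ge t_0$ and $\|w\|\le1$, with $\mathbb P_\xi$-probability at least $1-e^{-cN}$,*

$$|\langle w,x_t-M(z_{\le t})\rangle|\le\delta,\qquad \Big|\frac1N\sum_i\psi(x_t(i))-\mathbb E\,\psi\big(\phi(\sqrt{q(z_{\le t})}\,\zeta)\big)\Big|\le\delta .$$

**Theorem C (echo state property and rate).** *In (O) there are $C,c>0$ with the following properties.*

*(i) W.o.p., any two runs with the same input and admissible initial states satisfy*

$$\|x_t-x'_t\|\le Ce^{-ct}\|x_0-x'_0\|\qquad(t\ge0).$$

*In particular, the echo state property holds w.o.p. for every $g<1$. Throughout (O), the state at time $0$ of the run started from $0$ at time $-t$ converges uniformly in $z$ to a continuous limit $X(z)$.*

*(ii) For large $N$, with probability at least $1-1/N$, every finite signed measure $\nu$ on $\mathcal Z$ satisfies*

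$$\sup_z\Big|\Big\langle\int X\,d\nu,\,X(z)\Big\rangle-\int K(z,\cdot)\,d\nu\Big|\le C\|\nu\|_{TV}\frac{\log N}{\sqrt N}.$$

For $\beta>0$ the targets in (ii) are dense in $C(\mathcal Z)$, by Lemma 10. The threshold in (i) is sharp when $\beta=0$ and $0\in Z$: for $g>1$, the circular law makes the equilibrium $0$ linearly unstable.

We do not treat non-Gaussian weights or exactly noiseless networks beyond the edge of chaos, and we prove no approximation rate in (N).

### Method

Over long times, the state depends on $W$ in an uncontrolled way. We therefore prove a statement about all orbits: a long orbit that is stable in an average sense has Gaussian statistics (Theorem 5). The proof closes the orbit into a loop and applies a first-moment bound. We then show that the mean of a noisy network is such a stable orbit, even when the network is chaotic.

The first-moment bound uses the averaged Gaussian density of [10, 11]. The loop argument is inspired by Kac–Rice counts of equilibria [16] and by the use of entropy inequalities to force Gaussianity in [17]. The equation for the mean is an analogue of the Thouless–Anderson–Palmer equations, and its stability is an analogue of Plefka's condition.

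## 2. Notation and the kernel

Let $G=(\sqrt N\,W,U,b)$, a standard Gaussian matrix, and put $\iota(x,z)=(gx/\sqrt N,\sigma z,\beta)$. Then $h_t=G\iota(x_{t-1},z_t)+\varepsilon\xi_t$, and

$$\iota(x,z)\cdot\iota(x',z')=g^2\langle x,x'\rangle+\sigma^2z\cdot z'+\beta^2 .$$

W.o.p. $\|G\|_{\rm op}\le3\sqrt N$, so that $\|Gy\|\le3|y|$ with $|\cdot|$ the Euclidean norm. We include this in every w.o.p. event.

For a diagonal matrix $D$, $\|D\|$ denotes the normalized norm of its diagonal. We write $\mathcal N(\Sigma)$ for the centered Gaussian law and $\Lambda_F(\Sigma)=\log\int e^F\,d\mathcal N(\Sigma)$. For a finite family $h=(h_a)$ of vectors in $\mathbb R^N$, put $\bar F(h)=N^{-1}\sum_iF((h_a(i))_a)$.

Let $P_s\psi(y)=\mathbb E\psi(y+\sqrt s\zeta)$ and $f_s=P_s\phi$. Put $\mathcal S=[\varepsilon^2,\varepsilon^2+g^2]$ in (N) and $\mathcal S=\{0\}$ in (O). For $s\in\mathcal S$, the functions $f_s,f_s',f_s''$ are uniformly bounded and depend continuously on $s$ in the supremum norm.

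In (O), fix $\theta_0<\theta<1$ and $n_1\ge1$ with $\bar\chi(q^\circ_{n_1})<\theta_0$. If $g<1$, also require $\theta>g^2$.

Let $\Gamma(q,q',\gamma)=\mathbb E\phi(Y)\phi(Y')$, where $(Y,Y')$ is centered Gaussian with variances $q,q'$ and covariance $\gamma$. For $z,z'\in\mathcal Z$, consider

$$\begin{aligned}q_t&=g^2V(q_{t-1})+\sigma^2|z_t|^2+\beta^2+\varepsilon^2,\\ \gamma_t&=g^2\Gamma(q_{t-1},q'_{t-1},\gamma_{t-1})+\sigma^2z_t\cdot z'_t+\beta^2 .\end{aligned}\tag{2}$$

Here $q'$ solves the first equation for $z'$, and $\gamma_t^2\le q_tq_t'$.

**Lemma 1.** *System (2) has a unique solution on $t\le0$, and it is continuous in $(z,z')$. In (O), the recursion forgets bounded initial data exponentially fast, and errors of small size $\lambda$ at each step change its solutions by $O(\lambda)$.*

*Proof.* Existence follows by starting further and further back and using compactness. Uniqueness and compactness give continuity.

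In (N), the assumptions on $V$ show that one step multiplies $\max(q/\tilde q,\tilde q/q)-1$ by at most $g^2/(g^2+\varepsilon^2)$ for any two solutions $q,\tilde q$. Thus $q$ and $q'$ are unique.

Put $r_t=\gamma_t/\sqrt{q_tq'_t}$. By Mehler's formula, the map $r_{t-1}\mapsto r_t$ extends holomorphically to the unit disc. By Cauchy–Schwarz its modulus is at most $1-\varepsilon^2/q_{\max}$, where $q_{\max}$ bounds all variances. By Schwarz–Pick, these maps contract the hyperbolic metric by a fixed factor, and their images lie in a fixed set of finite hyperbolic diameter. Thus $\gamma$ is unique.

In (O), Gaussian integration by parts and $\phi\phi''\le0$ show that $\Gamma$ is Lipschitz and that

$$0\le g^2V'(q)\le\bar\chi(q),\qquad g^2|\partial_\gamma\Gamma|\le\sqrt{\bar\chi(q)\bar\chi(q')} .\tag{3}$$

After $n_1$ steps all variances are at least $q^\circ_{n_1}$, up to $O(\lambda)$ when errors are present. Since $\bar\chi$ is continuous and decreasing, each equation then contracts in its own variable by the factor $\theta_0$. The system is triangular, so all claims follow. ∎

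Define $q(z)=q_0$, $\gamma(z,z')=\gamma_0$ and $K(z,z')=\Gamma(q_0,q_0',\gamma_0)$.

## 3. Stable orbits are Gaussian

### Two uniform estimates

**Lemma 2.** *Fix $k\ge1$ and $B,\kappa>0$. W.o.p., for all diagonal $D_1,\dots,D_k$ with entries bounded by $B$, the matrix $\Pi=WD_1\cdots WD_k$ satisfies*

$$|\operatorname{tr}\Pi|\le\kappa N,\qquad \frac1N\sum_i\Big((\Pi\Pi^\top)_{ii}-\prod_j\|D_j\|^2\Big)^2\le\kappa .$$

*Proof.* Put $v=\prod_j\|D_j\|^2$, and let $D_0$ be another bounded diagonal matrix. For deterministic $D_j$, both $N^{-1}\operatorname{tr}\Pi$ and $N^{-1}\operatorname{tr}D_0(\Pi\Pi^\top-vI)$ have mean $O(1/N)$.

To see this, expand in directed walks. Each directed edge must occur an even number of times. A closed walk of length $k$ then has at most $k/2$ vertices. Two walks of length $k$ with the same endpoints have at most $k+1$ vertices, with equality only if they are the same self-avoiding path. These last terms give $vN^{-1}\operatorname{tr}D_0+O(1/N)$.

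On $\{\|G\|_{\rm op}\le3\sqrt N\}$ both normalized traces are $O(1/N)$-Lipschitz in $G$. Apply Gaussian concentration to Lipschitz extensions, whose means differ from the original means by $o(1)$. A fixed deviation on this set has probability at most $e^{-cN^2}$. A union bound over an entrywise net of size $e^{O(N)}$ makes both estimates uniform in the $D_j$. Finally take $D_0$ to be the diagonal of $\Pi\Pi^\top-vI$. ∎

Let $I$ be a finite set and $\eta_a>0$ for $a\in I$. Given Borel maps $y_a:(\mathbb R^N)^I\to\mathbb R^{N+d+1}$, define

$$Q_y(h)=\prod_{a\in I}\mathfrak n_{\eta_a}\big(h_a-Gy_a(h)\big),\qquad \Sigma_y(h)_{ab}=y_a(h)\cdot y_b(h)+\eta_a^2\delta_{ab},$$

where $\mathfrak n_\eta$ is the density of $\mathcal N(\eta^2I_N)$. The dependencies may contain loops, so $Q_y$ need not integrate to one. We still write $\mathrm{KL}(P|Q_y)=\mathbb E_P\log(P/Q_y)$.

**Lemma 3.** *Fix $I$, $(\eta_a)$, a bounded Borel $F$ on $\mathbb R^I$, and $r,R,\kappa>0$. Take a deterministic family of at most $e^{rN}$ maps $y$ with $|y_a|\le R$. W.o.p., for every $y$ in the family and every probability density $P$,*

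$$\mathbb E_P\big[\bar F(h)-\Lambda_F(\Sigma_y(h))\big]\le N^{-1}\mathrm{KL}(P|Q_y)+r+\kappa .$$

*Proof.* For fixed $h$, averaging over the rows of $G$ gives $\mathbb E\,Q_y(h)=\prod_i p_{\Sigma_y(h)}((h_a(i))_a)$, where $p_\Sigma$ is the density of $\mathcal N(\Sigma)$.

The matrices $\Sigma_y(h)$ lie in a compact set of positive definite matrices. If $\Sigma\preceq\Sigma'\preceq(1+u)\Sigma$, then $p_\Sigma\le(1+u)^{|I|/2}p_{\Sigma'}$. Hence there is a fixed finite set of matrices such that each $\Sigma$ has a representative $\Sigma'$ in it with

$$e^{-\Lambda_F(\Sigma)}p_\Sigma\le e^{\kappa/2}e^{-\Lambda_F(\Sigma')}p_{\Sigma'} .$$

Summing over representatives gives

$$\mathbb E\int e^{N[\bar F(h)-\Lambda_F(\Sigma_y(h))]}Q_y(h)\,dh\le Ce^{\kappa N/2}.$$

By Markov's inequality, w.o.p. all these integrals are at most $e^{(r+\kappa)N}$. Jensen's inequality under $P$ finishes the proof. ∎

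Note that $P$ may depend on $G$.

### Closed systems

Let $p:I\to I$ be any map. We think of $pa$ as the predecessor of $a$. For a family $(H_a,s_a,z_a)\in\mathbb R^N\times\mathcal S\times Z$, put

$$m_a=f_{s_a}(H_a),\qquad D_a=\operatorname{diag}f'_{s_a}(H_a),\qquad \chi_a=g^2\|D_a\|^2,\qquad y_a=\iota(m_{pa},z_a).$$

**Lemma 4.** *Fix $B\ge1$ and $\rho\in(0,1)$. Fix $I$, $p$ and numbers $\eta_a\in(0,1]$ with $\eta_{pa}\le B\eta_a$. Let $I_0\subset I$, let $F$ be bounded and Lipschitz on $\mathbb R^{I_0}$, and let $\kappa>0$. W.o.p., every family satisfying*

$$\chi_{pa}\,\eta_{pa}^2\le\rho^2\eta_a^2\qquad(a\in I)\tag{4}$$

*also satisfies*

$$\bar F\big((H_a)_{a\in I_0}\big)-\Lambda_F\big((y_a\cdot y_b)_{a,b\in I_0}\big)\le\Delta+\Delta^2+C_F\sum_{a\in I_0}\eta_a+\kappa,$$

*where $\Delta=\sum_{a\in I}\big(\|H_a-Gy_a\|/\eta_a+C\eta_a\big)$. The constant $C$ depends only on the model, $B$ and $\rho$. The constant $C_F$ depends also on $F$.*

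*Proof.* Call an error *negligible* if, with $I$ and $(\eta_a)$ fixed, it can be made arbitrarily small w.o.p., uniformly over the families. We apply Lemma 3 to the maps $\hat y_a(h)=\iota(f_{\hat s_{pa}}(h_{pa}),\hat z_a)$, where $(\hat s,\hat z)$ ranges over a fine finite net. Rounding $(s,z)$ to this net causes negligible errors.

*The trial density.* Define $(Jv)_a=gWD_{pa}v_{pa}$. For a large integer $n$, let

$$A=\exp\Big(\sum_{k=1}^nJ^k/k\Big)=\sum_{k\ge0}\alpha_kJ^k .$$

Comparison with $\exp(\sum_{k\ge1}x^k/k)=1/(1-x)$ shows that $0\le\alpha_k\le1$, with $\alpha_k=1$ for $k\le n$. By Lemma 2, the quantity $N^{-1}\log\det A=N^{-1}\sum_{k\le n}\operatorname{tr}J^k/k$ is negligible.

Take independent $\omega_a\sim\mathcal N(\eta_a^2I_N)$, put $u=A\omega$, and let $P$ be the density of $h=H+u$. For a random vector write $\|v\|_{L^r}^r=\mathbb E N^{-1}\sum_i|v(i)|^r$, with expectation over $\omega$.

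By Lemma 2, the coordinates of the Gaussian vector $(J^k\omega)_a$ have variances close in mean square to $\eta_{p^ka}^2\prod_{j=1}^k\chi_{p^ja}$. By (4), this number is at most $\rho^{2k}\eta_a^2$. Since $3^{1/4}<2$, w.o.p.

$$\|(J^k\omega)_a\|_{L^4}\le2\rho^k\eta_a$$

for all $k$ up to any fixed bound. The series for $A$ is entire and $\|J\|_{\rm op}$ is bounded, so its tail beyond a sufficiently large bound is negligible. Using $(I-J)A=I+\sum_{k>n}(\alpha_k-\alpha_{k-1})J^k$, we get

$$\|u_a\|_{L^4}\le\frac{3\eta_a}{1-\rho},\qquad \|(u-Ju-\omega)_a\|_{L^2}\le\frac{3\rho^n\eta_a}{1-\rho}.\tag{5}$$

*Its cost.* Let $R_a=h_a-G\hat y_a(h)$. The remainder in the first-order Taylor expansion of $f_{s_{pa}}(H_{pa}+u_{pa})$ has $L^2$ norm $O(\|u_{pa}\|_{L^4}^2)=O(\eta_a^2)$. For large $n$, therefore,

$$\|R_a-\omega_a\|_{L^2}\le\|H_a-Gy_a\|+C\eta_a^2+\text{negligible}.$$

The entropy of $P$ is that of $\omega$ plus $\log\det A$. Hence

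$$\frac{\mathrm{KL}(P|Q_{\hat y})}N=-\frac{\log\det A}N+\frac12\sum_a\Big(\frac{\|R_a\|_{L^2}^2}{\eta_a^2}-1\Big)\le\Delta+\Delta^2+\text{negligible}.$$

*Returning to $H$.* By (5), replacing $h$ by $H$ changes $\mathbb E_P\bar F$ by at most $C_F\sum_{I_0}\eta_a$. To compare the values of $\Lambda_F$, realize the two Gaussian vectors as $(\mathbf g\cdot\hat y_a(h)+\eta_a\zeta_a)_{a\in I_0}$ and $(\mathbf g\cdot y_a)_{a\in I_0}$, with $\mathbf g$ and the $\zeta_a$ independent standard Gaussians. The values differ by at most $C_F\sum_{I_0}(|\hat y_a(h)-y_a|+\eta_a)$. By (5), this also has expectation at most $C_F\sum_{I_0}\eta_a$, after enlarging $C_F$. Now apply Lemma 3. ∎

### Orbits with an infinite past

In each dimension, fix a countable family of Lipschitz functions that is uniformly dense in $C_c$. Such a family suffices in the Donsker–Varadhan formula

$$\mathrm{KL}(\mu|\mathcal N(\Sigma))=\sup_F\Big(\int F\,d\mu-\Lambda_F(\Sigma)\Big).$$

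List the events of Lemma 4 for these $F$ and all rational data. Call a deterministic sequence $G_k$, of sizes $N_k\to\infty$, *generic* if it belongs to each listed event for all large $k$.

Use indices $a=(j,t)$ with $j\in\{1,2\}$ and $t\le0$, and put $a^-=(j,t-1)$. Suppose that for each $k$ we have triples $(H_a^k,s_a^k,z_a^k)$, for $-k<t\le0$, with the following properties as $k\to\infty$:

- $\|H^k_a-G_k\iota(m^k_{a^-},z^k_a)\|\to0$ for every $a$, where $m_a^k=f_{s_a^k}(H_a^k)$;
- $(s_a^k,z_a^k)\to(s_a,z_a)$ for every $a$;
- the joint empirical law of the coordinates of each finite subfamily of $(H_a^k)$ converges weakly.

The limiting laws define a process $(\mathsf H_a)$ with bounded second moments. Put $\mathsf m_a=f_{s_a}(\mathsf H_a)$ and $\chi_a=g^2\mathbb Ef'_{s_a}(\mathsf H_a)^2$.

**Theorem 5.** *Suppose that $G_k$ is generic and that, for some $B_0<\infty$ and $\vartheta<1$,*

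$$\prod_{i=1}^n\chi_{(j,t-i)}\le B_0\vartheta^n\qquad(j=1,2,\ t\le0,\ n\ge1).\tag{6}$$

*Then $(\mathsf H_a)$ is centered Gaussian, with covariance*

$$\Sigma_{ab}=g^2\mathbb E\,\mathsf m_{a^-}\mathsf m_{b^-}+\sigma^2z_a\cdot z_b+\beta^2 .$$

*Proof.* For a finite index set $I_0$, let $\mathcal K(I_0)$ be the relative entropy of the law of $(\mathsf H_a)_{a\in I_0}$ with respect to $\mathcal N(\Sigma|_{I_0})$. We must show that $\mathcal K(I_0)=0$.

**Step 1: closing the orbits.** Choose a rational $\rho\in(0,1)$ with $\rho^4>\vartheta$. On each orbit, omitting $j$, put

$$\ell_t=\sum_{n\ge0}\rho^{-4n}\prod_{i=1}^n\chi_{t-i}.$$

Then $1\le\ell_t\le L$ for a constant $L$, and $\chi_t\ell_t<\rho^4\ell_{t+1}$. Fix an integer $\tau\ge1$ with $\rho^{2\tau}\le1/L$.

On each orbit choose times $r,r'$ with $r+\tau\le r'<0$. Let $I$ consist of the times $r<t\le0$ on both orbits. Define $p(t)=t-1$, except that $p(r+1)=r'$. For $0<\eta\le1$, set

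$$\eta_t=\eta\,\rho^{\,t-r-1}\sqrt{\ell_t/L}.$$

On ordinary edges, $\chi_t\eta_t^2<\rho^2\eta_{t+1}^2$. On the closing edge,

$$\chi_{r'}\eta_{r'}^2<\rho^2\eta_{r'+1}^2\le\rho^2\eta^2/L\le\rho^2\eta_{r+1}^2 .$$

So (4) holds strictly. It persists for large $k$ after a small rational perturbation of the $\eta_t$. The ratios $\eta_{pa}/\eta_a$ are bounded in terms of $L$ and $\rho$.

Let $\delta$ bound $\|\mathsf m_r-\mathsf m_{r'}\|_{L^2}$ on both orbits. Only the two closing edges have a nonzero limiting residual, and it is at most $3g\delta$. Since the $\eta_t$ decay geometrically, the limit of $\Delta$ in Lemma 4 is at most $C(\delta/\eta+\eta)$. This constant does not depend on $r$ or $r'$.

Suppose such pairs $r,r'$ exist arbitrarily far in the past. Let $k\to\infty$ in Lemma 4, and then $r\to-\infty$, so that $\sum_{I_0}\eta_a\to0$. Taking the supremum over $F$ gives

$$\mathcal K(I_0)\le C(\delta/\eta+\eta)+C^2(\delta/\eta+\eta)^2\qquad\text{for every finite }I_0.\tag{7}$$

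The choice $\delta=2$, $\eta=1$ is always available. Thus $\mathcal K(I_0)\le C_0$, with $C_0$ independent of $I_0$.

**Step 2: bounded entropy forces recurrence.** Fix one orbit and an integer $n$. Choose times $t_1>t_2>\cdots$ with gaps at least $\tau$ and $t_1+n<0$. Pass to a subsequence such that, for $0\le i\le n$ and $a\to\infty$:

- $s_{t_a+i}$, $z_{t_a+i}$ and $\chi_{t_a+i}$ converge, to $s_i^*$, $z_i^*$ and $\chi_i^*$;
- $\mathsf m_{t_a+i}$ converges weakly in $L^2$ to some $\mathsf m_i^*$;
- the differences $\mathsf m_{t_a+i}-\mathsf m_i^*$ have squared norms tending to some $v_i\le1$, and their inner products tend to $0$ as two distinct indices tend to infinity.

We claim that $v_{i+1}\le\chi^*_{i+1}v_i$ for $i<n$.

Fix $M\ge2$, and let $\mu$ be a subsequential limit, as $l\to\infty$, of the laws of $(\mathsf H_{t_a+i+1})_{l<a\le l+M}$. The corresponding Gaussian laws converge to $\mu_0=\mathcal N(u\mathbf 1\mathbf 1^\top+g^2v_iI_M)$ for some $u\ge0$. By joint lower semicontinuity of relative entropy, $\mathrm{KL}(\mu|\mu_0)\le C_0$. With $f=f_{s^*_{i+1}}$, consider

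$$S(y)=\frac1{2M(M-1)}\sum_{a\ne b}\big(f(y_a)-f(y_b)\big)^2-\frac{g^2v_i}M\sum_af'(y_a)^2 .$$

This statistic is bounded uniformly in $M$, and $\mathbb E_\mu S=v_{i+1}-\chi^*_{i+1}v_i$.

Under $\mu_0$, conditionally on their common component, the $y_a$ are i.i.d. Gaussians of variance $g^2v_i$. The Gaussian Poincaré inequality says that the conditional mean of $S$ is nonpositive. Its conditional variance is $O(1/M)$. Hence $\mu_0(S>\kappa)\to0$ as $M\to\infty$, for every $\kappa>0$. It follows that

$$\mu(S>\kappa)\le\frac{C_0+\log2}{\log(1/\mu_0(S>\kappa))}\longrightarrow0,$$

which proves the claim.

By (6), $v_n\le B_0\vartheta^n$. Moreover $\|\mathsf m_{t_a+n}-\mathsf m_{t_{a+1}+n}\|_{L^2}^2\to2v_n$. Since $n$ is arbitrary, the pairs required in Step 1 exist for every $\delta>0$.

**Step 3: conclusion.** Take $\eta=\sqrt\delta$ in (7) and let $\delta\to0$. ∎

## 4. Proof of Theorem B

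For a run from a deterministic initial state, with the weights fixed, put

$$m_t=\mathbb E_\xi x_t,\qquad H_t=\mathbb E_\xi h_t=G\iota(m_{t-1},z_t),\qquad s_t=\varepsilon^2+g^2\mathbb E_\xi\|x_{t-1}-m_{t-1}\|^2\in\mathcal S .$$

We first show that $m_t\approx f_{s_t}(H_t)$, uniformly over initial states.

**Lemma 6.** *Assume (N) and $\|G\|_{\rm op}\le3\sqrt N$. Fix $T$, $\kappa>0$ and a modulus of continuity. There is $c>0$ such that, for large $N$, every run and every function $F$ on $([-1,1]^N,\|\cdot\|)$ with this modulus satisfy*

$$\mathbb P_\xi\big(|F(x_T)-\mathbb E_\xi F(x_T)|>\kappa\big)\le e^{-cN}.$$

*Proof.* On the cube, $\|x-x'\|^2\le2N^{-1}\sum_i|x(i)-x'(i)|$. By inf-convolution, $F$ is uniformly close to a function that is Lipschitz in the normalized $\ell^1$ distance, with constants independent of $N$. Given $x_{T-1}$, the coordinates of $x_T$ are independent. McDiarmid's inequality therefore gives exponential concentration of $F(x_T)$ around its conditional mean.

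Couple one step from $x$ and one step from $x'$ maximally in each coordinate. The resulting states have expected squared distance at most $12g\|x-x'\|/\varepsilon$. So the conditional mean again has a modulus of continuity independent of $N$. Induct on $T$. ∎

**Lemma 7.** *Assume (N). Fix $T\ge1$, a bounded Borel function $\psi$ and $\delta>0$. W.o.p., for every $x_0\in[-1,1]^N$ and all inputs,*

$$\|\mathbb E_\xi\psi(h_T)-P_{s_T}\psi(H_T)\|\le\delta .$$

*Proof.* Assume $|\psi|\le1$ and fix a small $\kappa>0$. Let $P$ be the joint density of the fields $h_1,\dots,h_T$ in $n$ runs with the same initial state and inputs and independent noises.

Round the coordinates of $x_0$ to multiples of $1/n$, and the inputs to a $1/n$-net. The density for the rounded data has the form $Q_y$, with all $\eta_a=\varepsilon$. For large $N$ there are at most $e^{rN}$ such maps $y$, where $r=\log(2n+1)+1$. The chain rule gives $N^{-1}\mathrm{KL}(P|Q_y)\le CT/n$.

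Choose $s$ from a fixed finite subset of $\mathcal S$ so that $\sup|P_s\psi-P_{s_T}\psi|\le\kappa$. On the $n$ coordinates at time $T$, define

$$S(v)=\Big|\frac1n\sum_a\psi(v_a)-P_s\psi\Big(\frac1n\sum_av_a\Big)\Big|,\qquad F=\frac{\kappa^2n}8\,\mathbf 1_{\{S>2\kappa\}}.$$

Under $\mathcal N(u\mathbf 1\mathbf 1^\top+s_TI_n)$, for any $u\ge0$, the event $S>2\kappa$ has probability at most $4e^{-\kappa^2n/8}$. To see this, condition on the common component and use Hoeffding's inequality, the Gaussian tail bound and $|(P_{s_T}\psi)'|\le s_T^{-1/2}$. Thus $\Lambda_F\le\log5$ at these covariances.

By Lemma 6, the squared norm of each copy of $x_{T-1}$ concentrates at its mean. Applying that lemma to one run at a time shows that the overlap of two distinct copies concentrates at $\|m_{T-1}\|^2$. So the time-$T$ block of $\Sigma_y(h)$ concentrates at a matrix $u\mathbf 1\mathbf 1^\top+s_TI_n$, uniformly over the data. Since $\Lambda_F$ is bounded, and continuous on positive definite matrices, $\mathbb E_P\Lambda_F\le2$ for large $N$.

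Let $S_i$ be the statistic at neuron $i$. For large fixed $n$, Lemma 3 gives w.o.p.

$$\frac1N\sum_iP(S_i>2\kappa)\le\frac{8(\log(2n+1)+5)}{\kappa^2n}\le\kappa .$$

The average variance of $h_T(i)$ is at most $\varepsilon^2+9g^2$. Replacing both sample means in $S_i$ by their expectations therefore costs $O(n^{-1/2})$ on average. We obtain

$$\frac1N\sum_i\big|\mathbb E_\xi\psi(h_T(i))-P_{s_T}\psi(H_T(i))\big|\le5\kappa+O(n^{-1/2}).$$

The summands are bounded by $2$, so the lemma follows. ∎

In (O), the conclusion of Lemma 7 holds exactly. There we put $\chi_t=g^2\|\phi'(h_t)\|^2$, and call a run on the times $-T,\dots,0$ *tame* if $\chi_t\le\theta$ for $-T<t<0$. In (N), every run is called tame.

**Proposition 8.** *Let $\delta>0$ and let $\psi$ be Lipschitz on $[-1,1]$. There is $T$ such that w.o.p. any two tame runs, started anywhere in the cube at time $-T$ with inputs $z,z'\in\mathcal Z$, satisfy*

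$$|\langle m_0,m_0'\rangle-K(z,z')|\le\delta,\qquad \big|\mathbb E_\xi\bar\psi(x_0)-\mathbb E\psi(\phi(\sqrt{q(z)}\,\zeta))\big|\le\delta .$$

*Proof.* Let $E_k$ be the intersection of the first $k$ events listed before Theorem 5 with the events of Lemma 7 for the functions $\phi,\phi^2,\psi\circ\phi$, all horizons at most $k$, and tolerance $1/k$. Each $E_k$ holds w.o.p.

If the proposition fails, then for every $k$ there are $N_k\ge k$, a matrix $G_k\in E_k$ and two runs that violate it with $T=k$. This sequence is generic. By compactness and tightness, a subsequence has a limit of the kind considered in Theorem 5.

In (O), tameness gives (6). In (N), Lemma 7 gives in the limit

$$s_{t+1}=\varepsilon^2+g^2\mathbb E\big[P_{s_t}(\phi^2)(\mathsf H_t)-\mathsf m_t^2\big].\tag{8}$$

Cauchy–Schwarz gives $\operatorname{Var}\phi(y+\sqrt s\zeta)\ge(\mathbb E\,\zeta\phi(y+\sqrt s\zeta))^2=sf_s'(y)^2$. Therefore

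$$s_{t+1}\ge\varepsilon^2+\chi_ts_t .\tag{9}$$

With $\vartheta=g^2/(g^2+\varepsilon^2)$, this implies $\chi_t\le\vartheta s_{t+1}/s_t$. The product telescopes, so (6) holds with $B_0=1+g^2/\varepsilon^2$, whatever the gain.

By Theorem 5 the two limiting orbits are jointly Gaussian. Put $q_t=\mathbb E\mathsf H_t^2+s_t$, define $q_t'$ likewise, and put $\gamma_t=\mathbb E\mathsf H_t\mathsf H_t'$. Then $\mathbb E\mathsf m_t\mathsf m_t'=\Gamma(q_t,q_t',\gamma_t)$. The covariance formula in Theorem 5 and (8), which is trivial in (O), show that these quantities solve (2).

By Lemma 1, $q_0=q(z)$ and $\mathbb E\mathsf m_0\mathsf m_0'=K(z,z')$ for the limiting inputs. Also $\mathbb E_\xi\bar\psi(x_0)$ converges to $\mathbb EP_{s_0}(\psi\circ\phi)(\mathsf H_0)=\mathbb E\psi(\phi(\sqrt{q_0}\zeta))$. Since $q$ and $K$ are continuous, this contradicts the choice of the runs. ∎

To verify tameness in (O), we use the Gaussian conditioning method of Bolthausen [18].

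**Lemma 9.** *Let $y_1,\dots,y_L$, with $L\le N$, be vectors such that $y_j$ is a measurable function of $Gy_1,\dots,Gy_{j-1}$. Let $e_1,\dots,e_L$ be obtained by Gram–Schmidt, inserting a new orthogonal unit vector by a fixed rule when $y_j$ is dependent. Let $\mathsf P$ project onto their span.*

*Then the $Ge_j$ are independent standard Gaussian vectors. Given them, $G(I-\mathsf P)$ is distributed as a fresh standard Gaussian matrix times $I-\mathsf P$. If $L$ is fixed and the $|y_j|$ are bounded, the empirical law of $(Gy_j)_j$ is w.o.p. within any fixed Wasserstein-2 distance of $\mathcal N((y_i\cdot y_j)_{ij})$.*

*Proof.* The vector $e_j$ is determined by $Ge_1,\dots,Ge_{j-1}$ and is orthogonal to the previous ones. Rotational invariance and induction give the first two assertions. For the last, write $Gy_j=\sum_i(y_j\cdot e_i)Ge_i$. The empirical law and second moments of $(Ge_i)_i$ obey exponential laws of large numbers, and the coefficients are bounded. ∎

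**Proof of Theorem B.** We first show that in (O), w.o.p.,

$$\chi_t\le\theta\quad\text{for all inputs, all admissible }x_0\text{ and all }t\ge n_1.\tag{10}$$

For $g<1$ this is immediate. Otherwise it suffices to treat $x_0=0$.

Take $T$ from Proposition 8 with $\psi(x)=g^2(1-x^2)^2$ and $\delta=\theta-\theta_0$. Note that $\bar\psi(x_t)=\chi_t$. For $n_1\le t\le n_1+T$, Lemma 9 shows that $\chi_t$ is close to $\bar\chi(q_t)$, where $q_t\ge q_t^\circ$ solves (2) from $q_0=0$. This is uniform over inputs by a finite net, since a run of fixed length is Lipschitz in its inputs. So (10) holds at these times.

At each later time, the preceding $T$ steps form a tame run by induction. Proposition 8 then gives $\chi_t\le\bar\chi(q_*)+\delta\le\theta$. This proves (10).

Now, in either regime, apply Proposition 8 to the given $\psi$ with a small tolerance $\delta'$. Put $t_0=T$ in (N) and $t_0=T+n_1$ in (O). Let $M(z)$ be the mean state at time $0$ of the run started from $0$ at time $-t_0$. The estimate for $\langle M(z),M(z')\rangle$ is immediate.

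Given a run and $t\ge t_0$, condition on $x_{t-T}$. Let $m$ be the conditional mean of $x_t$. All three inner products among $m$ and $M(z_{\le t})$ are within $\delta'$ of $K(z_{\le t},z_{\le t})$. Hence $\|m-M(z_{\le t})\|^2\le4\delta'$. Together with the second estimate of Proposition 8, this finishes (O). In (N), add the concentration from Lemma 6. ∎

*Remark.* Small noise does not suppress the chaos. Take $\phi=\tanh$, $\beta>0$, zero input and $\bar\chi(q_*)>1$. If the stationary value of $s$ tended to $0$ along a sequence $\varepsilon\to0$, then $\chi_t$ would tend to $\bar\chi(q_*)$, contradicting (9). So $\|x_t-m_t\|$ stays of order one. Theorem B says that a fixed bounded readout averages these fluctuations out.

## 5. Proof of Theorem A

**Lemma 10.** *If $\beta>0$, the functions $K(z',\cdot)$ span a dense subspace of $C(\mathcal Z)$.*

*Proof.* By Theorem B, $K$ is a limit of Gram kernels and so is positive semidefinite. Write $K(z,z')=(k(z),k(z'))$ for a continuous map $k$ into a separable Hilbert space. Put $u(z)=(\sigma z_0,\,g\,k(z_{\le-1}))$. By (2), $\gamma(z,z')=\beta^2+(u(z),u(z'))$.

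Let $\mathcal X$ be an isonormal Gaussian process independent of $\zeta$, and set

$$Y(z)=P_{q(z)-\gamma(z,z)}\phi\big(\beta\zeta+\mathcal X(u(z))\big).$$

Then $\mathbb EY(z)Y(z')=K(z,z')$.

Suppose a finite signed measure $\nu$ annihilates every $K(z',\cdot)$. Then $\int Y\,d\nu=0$ in $L^2$. Taking expectations under Cameron–Martin shifts of $\zeta$ and $\mathcal X$, and using $\beta>0$, gives

$$\int P_{q(z)}\phi\big(a+(u(z),v)\big)\,\nu(dz)=0\qquad\text{for all }a\in\mathbb R\text{ and all }v.$$

As a function of $a$, this is the convolution of $\phi$ with a Schwartz function. The Fourier transform of that function must vanish on the support of the distribution $\hat\phi$. This support contains some $\omega\ne0$, because $\phi$ is bounded and not a.e. constant. After rescaling $v$,

$$\int e^{i(u(z),v)}e^{-q(z)\omega^2/2}\,\nu(dz)=0\qquad\text{for all }v.\tag{11}$$

If $k(z)=k(z')$, apply (11) to $\nu=\delta_z-\delta_{z'}$. It gives $u(z)=u(z')$, that is, $z_0=z_0'$ and $k(z_{\le-1})=k(z'_{\le-1})$. Iteration gives $z=z'$. Thus $k$, and hence $u$, is injective.

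The functions $e^{i(u(\cdot),v)}$ therefore span a self-adjoint unital algebra that separates points. By Stone–Weierstrass, (11) forces $\nu=0$. The Hahn–Banach theorem gives density. ∎

Choose a finite sum $\sum_j\alpha_jK(z^j,\cdot)$ within $\delta/2$ of $\Phi$, and let $R=1+\sum_j|\alpha_j|$. Apply Theorem B with tolerance $\delta/(4R)$, and take $w=\sum_j\alpha_jM(z^j)$. This proves Theorem A. ∎

*Training.* The readout can be learned from a single run, by the standard regret argument for the delta rule. Put $w_1=0$, $e_t=\langle w_t,x_t\rangle-\Phi(z_{\le t})$ and $w_{t+1}=w_t-e_tx_t$. Let $e_t^*$ be the error of $w$. Since $\|x_t\|\le1$,

$$\|w_{t+1}-w\|^2\le\|w_t-w\|^2-e_t^2/2+2(e_t^*)^2 .$$

Summing gives $n^{-1}\sum_{t\le n}\mathbb E_\xi e_t^2\le4\delta^2+C/n+Ce^{-cN}$ for every input sequence.

## 6. Proof of Theorem C

Throughout this section we assume (O). Theorem B brings any two admissible runs with the same input close together. It remains to prove contraction in every direction near them.

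We use the theorem of Bai and Yin [19]: for fixed $k$, $\limsup_N\|W^k\|_{\rm op}\le k+1$ almost surely.

**Lemma 11.** *Fix $k$. Let $D_0,\dots,D_k$ be deterministic diagonal matrices with entries in $[0,1]$ and $g^2\|D_j\|^2\le\theta$. Then*

$$g^k\|D_kWD_{k-1}\cdots WD_0\|_{\rm op}\le2(k+1)\theta^{k/2}$$

*w.o.p., with probability bounds independent of the $D_j$.*

*Proof.* The case $k=0$ is trivial. Call the product $\Pi$, and put $\alpha=\min(1,\theta/g^2)$. Expand $\mathbb E\operatorname{tr}(\Pi\Pi^\top)^r$ by Wick's formula. Each pairing partitions the index positions into classes.

Every class carries at least two diagonal factors. Indeed, a position between $\Pi$ and $\Pi^\top$ carries $D_0^2$ or $D_k^2$. Any other position is the row index of exactly one factor $W$, so the pairing identifies it with a different position.

By Cauchy–Schwarz, the sum over the index of each class is at most $\alpha N$. All terms are nonnegative. Replacing every $D_j$ by one coordinate projection of rank $\lceil\alpha N\rceil$ can therefore only increase the expectation. If $W_\alpha$ is the corresponding corner of $W$, then

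$$\mathbb E\|\Pi\|_{\rm op}^{2r}\le N\,\mathbb E\|W_\alpha^k\|_{\rm op}^{2r}.$$

Both norms are $O(N^{-1/2})$-Lipschitz in $G$ on $\{\|W\|_{\rm op}\le3\}$. By Bai–Yin and Gaussian concentration, $\|W_\alpha^k\|_{\rm op}\le\frac32(k+1)\alpha^{k/2}$ w.o.p.

Take $r=\lceil\log^2N\rceil$. The exceptional event contributes at most $C^re^{-cN}$ to the moment, by Cauchy–Schwarz. Hence $\mathbb E\|\Pi\|_{\rm op}\le\frac32(k+1)\alpha^{k/2}+o(1)$. Gaussian concentration finishes the proof. ∎

**Lemma 12.** *There are $n$ and $\delta>0$ such that the following holds w.o.p. for every fixed $T\ge n_1$. Let $h^\circ_t$ be the fields of a run started from $0$ at time $-T$, with any inputs, and let $D_t^\circ=\operatorname{diag}\phi'(h_t^\circ)$. Then*

$$\|(D_ngW)\cdots(D_1gW)\|_{\rm op}\le1/2$$

*for all diagonal $D_t$ with entries in $[0,1]$ and $\|D_t-D_t^\circ\|\le\delta$.*

*Proof.* By a finite net, and halving $\delta$, it suffices to treat a fixed input word. Constants $C$ below depend on neither $n$ nor $T$, and $\delta$ will depend only on $n$.

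Apply Lemma 9 to the $T+n$ vectors $\iota(x^\circ_{t-1},z_t)$, obtaining the projection $\mathsf P$. W.o.p., for $1\le t\le n$, the field $h_t^\circ$ is nearly Gaussian with a variance $q_t$ satisfying $\bar\chi(q_t)<\theta_0$. For small $\delta$, it follows that $g^2\|D_t\|^2\le\theta$.

Let $G'$ be an independent copy of $G$, and put $\tilde G=G'\mathsf P+G(I-\mathsf P)$. This is a standard Gaussian matrix independent of the run. Let $\tilde W$ be its recurrent block. Then

$$E:=gW-g\tilde W\quad\text{satisfies}\quad Ex=(G-G')\mathsf P\,(gx/\sqrt N,0,0).$$

*The independent part.* We claim that, w.o.p. and uniformly in the $D_t$,

$$\|(D_sg\tilde W)\cdots(D_1g\tilde W)\|_{\rm op}\le C(s+1)\theta^{s/2}\qquad(0\le s\le n).\tag{12}$$

Condition on the run. For fixed $D_t$, Lemma 11 gives (12) with failure probability at most $e^{-c_nN}$. At most $\delta^2N/\kappa^2$ entries of $D_t-D_t^\circ$ exceed $\kappa$ in absolute value. So, for fixed $\kappa$ and $n$, the allowed tuples have an entrywise $2\kappa$-net of size $e^{o_\delta(1)N}$. Choose $\kappa$ and then $\delta$ small in terms of $n$. A union bound proves (12).

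*The finite-rank part.* We claim that, w.o.p. and uniformly in the $D_t$,

$$\|(D_ngW)\cdots(D_{s+1}gW)D_sE\|_{\rm op}\le C\theta^{(n-s)/2}\qquad(1\le s\le n).\tag{13}$$

It suffices to test vectors $v_s=(G-G')e$, where the coordinates of $e$ in the Gram–Schmidt basis range over a fixed $1/2$-net of the unit sphere. Put $v_{t+1}=gWD_t^\circ v_t$.

Lemma 9, applied to the matrix $(G,G')$, shows that $(h_t^\circ,v_t)$ is w.o.p. close in Wasserstein-2 distance to a centered Gaussian pair. Let $a_t$ be the covariance of this pair and $b_t$ the variance of its second component. Then $|a_s|,b_s\le C$. Gaussian integration by parts gives, up to arbitrarily small errors,

$$\begin{aligned}a_{t+1}&=g^2\langle\phi(h_t^\circ),D_t^\circ v_t\rangle=g^2V'(q_t)\,a_t,\\ b_{t+1}&=g^2\|D_t^\circ v_t\|^2=\bar\chi(q_t)\,b_t+g^2a_t^2\,\mathbb E\big((\phi')^2\big)''(\sqrt{q_t}\zeta).\end{aligned}$$

By (3), $|a_t|\le C\theta^{t-s}$, and hence $b_t\le C\theta^{t-s}$. This proves (13) when $D_t=D_t^\circ$.

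For general $D_t$, truncation gives

$$\|(D_t-D_t^\circ)v_t\|\le\sqrt\delta+\|(|v_t|-\delta^{-1/2})_+\|.$$

Since $v_t$ is close to a Gaussian of variance at most $C$, this is $o_\delta(1)$, with a bound independent of $T$. Propagating these errors through at most $n$ steps proves (13) for small $\delta$.

*Combining the parts.* Replace $W$ by $\tilde W$ one factor at a time, starting from the right. By (12) and (13), the telescoping sum bounds the full product by $Cn^2\theta^{n/2}$. Choose $n$ to make this at most $1/2$. ∎

**Proof of Theorem C(i).** For two runs with the same input,

$$x_t-x_t'=D_tgW(x_{t-1}-x_{t-1}'),\qquad D_t=\operatorname{diag}\int_0^1\phi'\big(h_t'+r(h_t-h_t')\big)\,dr .$$

Take $n,\delta$ from Lemma 12 and a large fixed $T$. For any $t\ge T$, compare both runs with the run $x^\circ$ started from $0$ at time $t-T$ under the same input. By Theorem B, all three runs are as close as we wish from time $t$ on. Since

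$$\|D_s-D_s^\circ\|\le3g\big(\|x_{s-1}-x^\circ_{s-1}\|+\|x'_{s-1}-x^\circ_{s-1}\|\big),$$

Lemma 12 gives $\|x_{t+n}-x'_{t+n}\|\le\frac12\|x_t-x_t'\|$. Each single step is $3g$-Lipschitz, so the exponential bound follows.

Runs started from $0$ at times $-t$ and $-t-1$ both have admissible states at time $-t$. Their states at time $0$ therefore differ by at most $2Ce^{-ct}$. This gives the continuous limit $X$. For $g<1$ all states are admissible, so left-infinite trajectories are unique. ∎

**Proof of Theorem C(ii).** It suffices to show that

$$\sup_{z,z'}|\langle X(z),X(z')\rangle-K(z,z')|\le C\log N/\sqrt N .\tag{14}$$

Take $L=\lceil C_1\log N\rceil$ with $C_1$ large. By (i) and Lemma 1, replacing $X$ and $K$ by their $L$-step versions started from $0$ costs $O(1/N)$. These versions are $N^{O(1)}$-Lipschitz in the inputs. So it suffices to treat a net of $e^{O(\log^2N)}$ pairs of input words.

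For one pair, Lemma 9 writes every field of the two runs as $(u\cdot\mathbf g_i)_{i\le N}$. Here the $\mathbf g_i$ are i.i.d. standard Gaussian vectors in $\mathbb R^{2L}$, and $u$ lies in a ball of fixed radius. Use Hoeffding's inequality on a $1/N$-net of this ball, together with the operator norm bound for the matrix $(\mathbf g_i)$. For $\lambda\ge N^{-1/2}$, this gives

$$\sup_{u,u'}\Big|\frac1N\sum_i\phi(u\cdot\mathbf g_i)\phi(u'\cdot\mathbf g_i)-\Gamma(|u|^2,|u'|^2,u\cdot u')\Big|\le\lambda,$$

except with probability $e^{O(\log^2N)-N\lambda^2/8}+e^{-cN}$.

Take $\lambda=C_2\log N/\sqrt N$ with $C_2$ large, and a union bound over the pairs of words. The Gram matrices of $\iota(x_{t-1},z_t)$ and $\iota(x'_{t-1},z'_t)$ then satisfy (2) with error at most $g^2\lambda$ at each step. By Lemma 1 the total error is $O(\lambda)$. This proves (14). ∎
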